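\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{form}[theorem]{Form}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qq}{\mathfrak q}
\newcommand{\TT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Aut}{Aut}

\title{Harmonic Maps of Singular Surfaces With Arbitrary Cone Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
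We minimize energy in the homotopy class of a homeomorphism of closed oriented surfaces, relative to any finite set of marked points. The target is only assumed to have curvature bounded below away from finitely many points, and its cone angles are arbitrary. Minimizers exist and share one Hopf differential. When this is nonzero, the fiber over a point of cone angle $\theta$ is a single point if and only if $\theta\le\pi(m+2)$, where $m$ is the total order of the differential on the fiber. We also determine exactly which lists of cone angles force uniqueness. In particular, for an Alexandrov surface with curvature bounded below, the minimizer is unique up to conformal automorphisms, and it is a quasiconformal homeomorphism if the marked angles are at most $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of closed Riemannian surfaces is homotopic to a harmonic diffeomorphism. This was proved in \cite{sy} and \cite{sa} for negatively curved targets and by Jost and Schoen \cite{js} in general. Coron and H\'elein \cite{ch} showed that in genus at least two this diffeomorphism is the only minimizer of energy in its class. For singular targets, the theory of \cite{gs} and \cite{ks} rests on an upper curvature bound. In that setting Kuwert \cite{k} treated flat surfaces with cone angles larger than $2\pi$, and found that the preimage of a cone point consists of vertical arcs of the Hopf differential. See Mese \cite{me} and Breiner and Mese \cite{brm} for more general surfaces with curvature bounded above.

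A cone point of angle less than $2\pi$ violates every upper curvature bound. Such targets were studied by Gell-Redman \cite{gr}, whose work is the closest to ours. He considers polyhomogeneous conic metrics with non-positive Gauss curvature and all angles less than $2\pi$. He proves that there is an essentially unique minimizer and that it is a homeomorphism. He also proves this relative to a set of marked cone points, provided their angles are at most $\pi$; on the sphere at least three must be marked. See \cite{to} for an application to minimal diffeomorphisms.

Here we remove the sign condition on the curvature, the regularity of the metric, and all restrictions on the angles and on the marked set. We first give the results informally; the definitions are in \S\ref{sec:setup}. Throughout, $X$ is a closed Riemann surface of genus $g\ge0$, $f_0:X\to Y$ is an orientation preserving homeomorphism, and $\qq\subset Y$ is a finite, possibly empty, set of marked points. The cone angle at $p\in Y$ is $\theta(p)$. Uniqueness is meant up to conformal automorphisms of $X$ isotopic to the identity rel.\ $f_0^{-1}(\qq)$.

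\begin{thm}\label{thm1}
Let $Y$ be an Alexandrov surface with curvature bounded below. Then energy has a unique minimizer in the rel.\ $\qq$ class of $f_0$. If $\theta\le\pi$ on $\qq$, the minimizer is a quasiconformal homeomorphism.
\end{thm}

The cone points of such a surface may be dense. Next we allow, in addition, finitely many cone points of angle larger than $2\pi$. This covers every conic metric whose Gauss curvature is bounded below.

\begin{thm}\label{thm2}
For any such $Y$ and any $\qq$, minimizers exist, and they all have the same Hopf differential $\Phi$. If $\Phi\equiv0$ they are conformal. Otherwise let $u$ be a minimizer, let $p\in Y$, and let $m_p$ be the sum of the orders of $\Phi$ at the points of $u^{-1}(p)$. Then
\[
u^{-1}(p)\text{ is a single point}\iff\theta(p)\le\pi(m_p+2).
\]
Every other fiber is a finite tree of vertical arcs of $\Phi$.
\end{thm}

This accounts for the threshold $\pi$ in \cite{gr}. At a marked point with $\pi<\theta(p)\le2\pi$, the minimizer collapses an arc exactly when $\Phi$ has a pole at $f_0^{-1}(p)$. Uniqueness survives well beyond this threshold, but not for all angles.

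\begin{thm}\label{thm3}
The minimizer in Theorem \ref{thm2} is unique unless all of the following hold:
\begin{equation}\label{eq:flex}
\begin{gathered}
g\ge2,\ \text{ or }\ g=1\text{ and }\qq\neq\varnothing;\qquad\qquad \theta>2\pi\text{ on }\qq;\\
\sum_{\theta(p)>2\pi}\Big(\Big\lceil\frac{\theta(p)}{2\pi}\Big\rceil-2\Big)\ge2g-2 .
\end{gathered}
\end{equation}
Conversely, every genus and finite list of marked and unmarked angles satisfying \eqref{eq:flex} is realized by a conic surface $Y$ for which, with suitable $X$ and $f_0$, there is a continuum of minimizers.
\end{thm}

Thus uniqueness holds if the unmarked angles are at most $4\pi$ and the marked ones at most $2\pi$, and neither number can be raised. In \S\ref{sec:sharp} we also show that the lower curvature bound cannot be replaced by $L^s$ bounds on the curvature, even for all $s<\infty$ at once. We do not address the asymptotic expansions or the smooth dependence on the metric obtained in \cite{gr}.

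The proof has three parts. In \S\ref{sec:unique} we show that a map which is a homeomorphism off finitely many fibers, and has a holomorphic Hopf differential, is a minimizer. Any other minimizer is obtained by sliding it along vertical leaves. We split the pulled back metric into two pieces, an idea of \cite{ch} that is also used in \cite{gr}. One of our pieces is the metric of the leaf space of $\Phi$, the tree used by Wolf \cite{w}. It is handled by the length--area method, which was applied to uniqueness of harmonic maps in \cite{mm} and \cite{io}.

In \S\ref{sec:exist} we construct such a map as a limit of harmonic diffeomorphisms, as is done under upper curvature bounds in \cite{k} and \cite{me}. The main point is to pass to the limit in the Bochner formula as an identity between measures. The mass that this identity assigns to a fiber gives the criterion of Theorem \ref{thm2} (\S\ref{sec:fibers}). Finally, in \S\ref{sec:rel} we remove the marked points by a branched cover, as in the uniqueness proof of \cite{gr}. Branching to order exactly two turns the threshold $\pi$ into $2\pi$.

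\section{Setup and a model}\label{sec:setup}

\subsection{Example: collapsing a star to the tip of a cone}

Given a coordinate $\zeta=x+iy$ and a function $W>0$, put
\begin{equation}\label{eq:GW}
G_W=\cosh^2W\,dx^2+\sinh^2W\,dy^2=dx^2+\sinh^2W\,|d\zeta|^2 .
\end{equation}
The identity map into $G_W$ has Hopf differential $\frac14d\zeta^2$ and dilatation $\coth W$.

\begin{lemma}\label{lem:model}
\textup{(a)} Let $n\ge0$ be an integer, $b>0$, and $\zeta=z^{n+1}$. Off the star $T=\{z:\zeta\in i[-1,1]\}$ write $\zeta=\sinh(s+i\vartheta)$, with $s>0$ and $\vartheta\in\R/2\pi(n+1)\Z$, and set $W=bs$. If $T$ is collapsed to a point, then near that point $G_W$ is a flat cone of angle $2\pi(n+1)(1+b)$.

\textup{(b)} If $0<a<1$ and $W=-a\log|\zeta|$, then near $\zeta=0$ the metric $G_W$ is a flat cone of angle $2\pi(1-a)$.
\end{lemma}

\begin{proof}
For (a), let
\[
U=\frac12e^{i(1+b)\vartheta}\Big(\frac{\sinh((b+1)s)}{b+1}+\frac{\sinh((b-1)s)}{b-1}\,e^{-2i\vartheta}\Big),
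\]
where the second quotient means $s$ if $b=1$. Differentiation gives
\[
dU=e^{ib\vartheta}(\cosh W\,dx+i\sinh W\,dy),
\]
so $G_W=|dU|^2$. The first quotient is larger than the second. Hence $U\ne0$, and $\arg U$ increases by $2\pi(n+1)(1+b)$ over a period of $\vartheta$. So $U$ is a local isometry into the punctured cone of that angle, and $U\to0$ exactly as $s\to0$. Over a small punctured disc about the tip it is a proper covering of degree one, hence an isometry. For (b), argue in the same way with $U=\frac12\big(\zeta^{1-a}/(1-a)+\bar\zeta^{1+a}/(1+a)\big)$.
\end{proof}

\subsection{Singular metrics}

Let $Y$ be a closed Riemann surface with a conformal metric $G=\rho\,|dw|^2$, where $\log\rho\in L^1_{loc}$. Write $dA$ for its area measure and $\omega=-\frac12\Delta\log\rho$ for its distributional curvature.

\begin{assumption}\label{ass}
The curvature $\omega=\omega^+-\omega^-$ is a signed measure, and $\theta(p):=2\pi-\omega(\{p\})$ is positive for all $p$. There are a finite set $S$ and a constant $\kappa\ge0$ such that $\omega\ge-\kappa\,dA$ on $Y':=Y\setminus S$.
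\end{assumption}

The smallest possible $S$ is $\{\theta>2\pi\}$. Conic metrics with Gauss curvature bounded below satisfy the assumption. So do closed oriented Alexandrov surfaces with curvature bounded below, with $S=\varnothing$; see \cite{re} and \cite{ri}.

We define $\log\rho$ at every point as the limit of its averages over small discs. If $\nu\ge0$ is a measure of mass $2\pi a$ on a disc, with potential $P_\nu(w)=-\frac1{2\pi}\int\log|w-\xi|\,d\nu(\xi)$, then Jensen's inequality gives, as in \cite{bm},
\begin{equation}\label{eq:jensen}
e^{2sP_\nu(w)}\le\int|w-\xi|^{-2sa}\,\frac{d\nu(\xi)}{2\pi a}.
\end{equation}
This bounds $e^{2P_\nu}$ in $L^s$ whenever $sa<1$. It follows that $\rho\in L^s_{loc}$ for some $s>1$, so the potential of $\omega^-$ is continuous on $Y'$. Locally on $Y'$, therefore, $\frac12\log\rho$ is the sum of a continuous function and some $P_\nu$ with $a<1$. In particular $\rho$ is lower semicontinuous on $Y'$, with values in $(0,\infty]$.

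Let $M_r$ denote averaging over discs of radius $r$. Locally on $Y'$ we have
\begin{equation}\label{eq:A1}
M_r\sqrt\rho\le C\sqrt\rho,\qquad\limsup_{r\to0}M_r\sqrt\rho\le\sqrt\rho\qquad\text{at every point.}
\end{equation}
Indeed, if $P_\nu(w)<\infty$, Jensen's inequality bounds $e^{P_\nu(w')-P_\nu(w)}$ by the $\nu$-average of $(|w-\xi|/|w'-\xi|)^a$. The mean of this expression over $|w'-w|<r$ is bounded independently of $\xi$ and $r$, and tends to $1$ as $r\to0$ if $\xi\neq w$.

\subsection{Energy}

If $v:X\to Y$ is continuous, and of class $W^{1,2}_{loc}$ on the open set $V=v^{-1}(Y')$, its energy and Hopf differential are
\[
E(v)=\int_V\rho(v)\big(|v_z|^2+|v_{\bar z}|^2\big),\qquad \Phi(v)=\rho(v)\,v_z\overline{v_{\bar z}}\,dz^2,
\]
with the convention $\infty\cdot0=0$. For other continuous maps $E(v)=\infty$. For conic metrics this is the usual energy.

The energy does not depend on the choice of $S$. To see this, let $\theta(p)\le2\pi$ and use a coordinate centered at $p$, in which $\rho$ is bounded below. If $v$ has finite energy off $v^{-1}(p)$, the truncations $(1-\epsilon/|v|)^+v$ are bounded in $W^{1,2}$. So $v$ is $W^{1,2}$ across $v^{-1}(p)$, and $dv=0$ a.e.\ on that set.

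We write $J_v$ for the Jacobian in coordinates and $J_v^+$ for its positive part. If $v$ is a proper continuous $W^{1,2}_{loc}$ map of degree one onto a connected surface, smooth approximation gives $\int v^*\eta=\int\eta$ for compactly supported continuous $2$-forms $\eta$. Hence
\begin{equation}\label{eq:degree}
\int\lambda(v)\,J_v^+\ge\int\lambda\qquad\text{for every Borel area density }\lambda\ge0 .
\end{equation}

A map of finite energy can send a set of positive measure into a null set, so we need the following chain rule.

\begin{lemma}\label{lem:chain}
Let $O\subset Y'$ be open, and let $\xi\in C(O)\cap W^{1,1}_{loc}(O)$ satisfy $|\nabla\xi|\le\sqrt\rho$ a.e. If $E(v)<\infty$, then $\xi\circ v\in W^{1,2}_{loc}(v^{-1}(O))$, and at almost every point $|d(\xi\circ v)(e)|\le|dv(e)|_G$ for all vectors $e$.
\end{lemma}

\begin{proof}
Work locally and fix a constant vector $e$. The functions $M_r\xi$ are $C^1$ and converge uniformly to $\xi$, and $|\partial_e((M_r\xi)\circ v)|\le(M_r\sqrt\rho)(v)\,|\partial_ev|$. By \eqref{eq:A1}, the right side is dominated by an $L^2$ function and its upper limit is at most $|dv(e)|_G$. Pass to the weak limit, and let $e$ range over a countable dense set.
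\end{proof}

\subsection{The form of the minimizers}

When $g\geq1$ and $\qq=\varnothing$, the minimizers will be exactly the maps of the following kind.

\begin{form}\label{form}
A continuous map $u:X\to Y$ of finite energy, homotopic to $f_0$, is in Form \ref{form} if, with $X'=u^{-1}(Y')$,
\begin{enumerate}
\item $u:X'\to Y'$ is a locally quasiconformal homeomorphism;
\item $\Phi(u)$ is the restriction to $X'$ of a holomorphic quadratic differential $\Phi$ on $X$;
\item locally in $X'$ there is $c>0$ such that $u^*G\ge c\,|dz|^2$ a.e.
\end{enumerate}
\end{form}

If $\Phi\not\equiv0$, we use natural coordinates $\zeta=x+iy$, in which $\Phi=\frac14d\zeta^2$. They are defined off the zeros of $\Phi$, up to $\zeta\mapsto\pm\zeta+\mathrm{const}$. An arc is \emph{vertical} if $x$ is constant on it, and \emph{horizontal} if $y$ is. For $u$ in Form \ref{form} we then have $u^*G=G_W$ a.e.\ on $X'$, as in \eqref{eq:GW}, for a measurable function $W>0$.

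\subsection{Precise statement of the results}

Put $\qq'=f_0^{-1}(\qq)$. Consider the maps joined to $f_0$ by a homotopy $f_t$ such that
\begin{equation}\label{eq:rel}
f_t^{-1}(p)=f_0^{-1}(p)\qquad\text{for all $t$ and all }p\in\qq .
\end{equation}
The rel.\ $\qq$ class $[f_0;\qq]$ is the closure of this set of maps under uniform convergence. For $\qq=\varnothing$ it is the free homotopy class. Let $\Aut_0(X,\qq')$ be the group of conformal automorphisms isotopic to the identity rel.\ $\qq'$. It is trivial unless $g=1$ and $\qq=\varnothing$, or $g=0$ and $|\qq|\le2$.

\begin{remark}
In the preprint version of \cite{gr}, a relative homotopy is only required to be constant on $\qq'$. A condition such as \eqref{eq:rel} is implicit in the lifting argument there, and it is necessary. Points have zero capacity, so the values of a map on $\qq'$ can be changed at arbitrarily small cost in energy, and without \eqref{eq:rel} the infimum would be that of the free class. We take the closure in order to admit maps that collapse an arc to a marked point.
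\end{remark}

\begin{theorem}\label{main}
Let $G$ satisfy Assumption \ref{ass}, let $\qq\subset Y$ be finite, and put
\[
S_\qq=\{p\in Y:\theta(p)>2\pi\}\cup\{p\in\qq:\theta(p)>\pi\}.
\]
\begin{enumerate}
\item $E$ attains its minimum on $[f_0;\qq]$. All minimizers have the same Hopf differential $\Phi$, which is holomorphic except for at most simple poles on $\qq'$. If $\Phi\equiv0$, they are biholomorphic.
\item Every minimizer $u$ restricts to a locally quasiconformal homeomorphism from $X\setminus u^{-1}(S_\qq)$ onto $Y\setminus S_\qq$. It is a harmonic diffeomorphism over any open subset of $Y\setminus\qq$ on which $G$ is a smooth metric.
\item Let $\Phi\not\equiv0$, let $p\in Y$, and put $m_p=\sum_{u(z)=p}\ord_z\Phi$. If $\theta(p)\le\pi(m_p+2)$, then $u^{-1}(p)$ is a point. Otherwise it is a finite tree of vertical arcs, and is not a point.
\item Unless \eqref{eq:flex} holds, the minimizer is unique up to precomposition with $\Aut_0(X,\qq')$.
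\end{enumerate}
\end{theorem}

This contains Theorems \ref{thm1} and \ref{thm2} and the first half of Theorem \ref{thm3}. The second half is Proposition \ref{prop:nonunique}.

\section{Minimality and uniqueness}\label{sec:unique}

We first dispose of the conformal case, in any genus.

\begin{lemma}\label{lem:conf}
If $v:X\to Y$ has degree one, then $E(v)\ge\Area(G)$, with equality if and only if $v$ is biholomorphic. A map in Form \ref{form} with $\Phi\equiv0$ is biholomorphic.
\end{lemma}

\begin{proof}
We have $|v_z|^2+|v_{\bar z}|^2\ge J_v^+$, with equality only where $v_{\bar z}=0$. So \eqref{eq:degree} gives the inequality, and equality forces $v$ to be holomorphic off $v^{-1}(S)$. A map in Form \ref{form} with $\Phi\equiv0$ has the same property. By Rad\'o's theorem, a continuous function that is holomorphic off its zero set is holomorphic. Hence $v$ is holomorphic on $X$, and it has degree one. Conversely, a biholomorphic map has energy $\Area(G)$.
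\end{proof}

For the rest of this section, $g\ge1$ and $u$ is in Form \ref{form} with $\Phi\not\equiv0$. Tildes denote lifts to the universal covers.

\subsection{The Hopf differential and its tree}

We use the following standard facts; see \cite{st} and \cite{w}. The flat metric $|d\zeta|^2$ on $\wt X$ is complete and $\mathrm{CAT}(0)$. Vertical or horizontal paths that never double back are geodesics, even if they pass through zeros. The pseudodistance $\inf_\gamma\int_\gamma|dx|$ has as its quotient an $\R$-tree $(\TT,d)$, on which $\pi_1(X)$ acts by isometries. The projection $\Pi:\wt X\to\TT$ is isometric on horizontal geodesics. Its fibers are the vertical leaves, where leaves meeting at a zero are counted as one, and each is a properly embedded locally finite tree. Every point of $\TT$ lies on a line, and if $g\ge2$ then $\TT$ has at least three ends.

\begin{lemma}\label{lem:tree}
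For $p\in S$, the fiber $T_p=u^{-1}(p)$ is a point or a finite tree of vertical arcs. There is a continuous equivariant map $F:\wt Y\to\TT$ with $F\circ\wt u=\Pi$.
\end{lemma}

\begin{proof}
Let $D_r$ be a small coordinate disc about $p$. Since $u$ is an isomorphism on $\pi_1$, the Jordan curve $\gamma_r=u^{-1}(\partial D_r)$ is null-homotopic. Its two complementary components must be $u^{-1}(D_r)$ and $u^{-1}(Y\setminus\overline D_r)$. The first has trivial image in $\pi_1(X)$, so it is the disc bounded by $\gamma_r$. Thus $T_p$ is a nested intersection of closed discs, and is connected.

Lift one of these discs to $\wt X$. A vertical geodesic ray from any of its points must cross $\wt\gamma_r$, so $\Pi(\wt T_p)\subset\Pi(\wt\gamma_r)$. For almost every $r$, the map $u^{-1}$ is absolutely continuous on $\partial D_r$, and $dx^2\le u^*G$ gives
\[
\operatorname{diam}\Pi(\wt T_p)\le\int_{\gamma_r}|dx|\le L(r),
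\]
where $L(r)$ is the $G$-length of $\partial D_r$. By Cauchy--Schwarz, $\int_0 L(r)^2\,dr/r\le2\pi\Area(G)$. Hence $\Pi(\wt T_p)$ is a point, and $\wt T_p$ is a continuum in one fiber of $\Pi$. This is the first claim. The second follows because $\wt u$ is a proper surjection and $\Pi$ is constant on its fibers.
\end{proof}

\subsection{Minimality}

\begin{proposition}\label{prop:min}
If $v$ is homotopic to $u$, then $E(v)\ge E(u)$. If equality holds, then $f=u^{-1}\circ v$ is a biholomorphic map from $V=v^{-1}(Y')$ onto $X'$ with $f^*\Phi=\Phi$. In that case $v$ is in Form \ref{form}, with Hopf differential $\Phi$.
\end{proposition}

\begin{proof}
Assume $E(v)<\infty$. We compute in natural coordinates, integrate against $dx\,dy$, and write $|X|$ for the total flat area. By Lemma \ref{lem:tree}, $X'$ has full measure, so
\begin{equation}\label{eq:Eu}
E(u)=\tfrac12|X|+\int_{X'}\sinh^2W .
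\end{equation}

\emph{Step 1: a pointwise inequality.} By (1) and (3) of Form \ref{form}, Lemma \ref{lem:chain} applies locally to small multiples of the coordinates of $u^{-1}$. So $f\in W^{1,2}_{loc}(V)$, and $J_f=0$ a.e.\ on $\{J_v=0\}$. The map $f:V\to X'$ is proper and has degree one. On $V$ put
\[
a=|\partial_x(x\circ f)|,\qquad b=|\partial_y(x\circ f)|.
\]
Set $a=b=0$ off $V$, and also on the preimages of the zeros of $\Phi$, where $df=0$ a.e. We claim that a.e.\ on $V$
\begin{equation}\label{eq:point}
\tfrac12\big(|v_x|_G^2+|v_y|_G^2\big)\ge\tfrac12(a^2+b^2)+(\sinh^2W\circ f)\,J_f^+ .
\end{equation}
On $\{J_v=0\}$ this is Lemma \ref{lem:chain} for $\xi=x\circ u^{-1}$. Within $\{J_v\ne0\}$, preimages of null sets are null by the area formula. The ordinary chain rule therefore holds there a.e., and gives $v^*G=f^*G_W$. The left side of \eqref{eq:point} then equals
\[
\tfrac12(a^2+b^2)+(\sinh^2W\circ f)\big(|f_\zeta|^2+|f_{\bar\zeta}|^2\big).
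\]
This proves \eqref{eq:point}, and shows that equality on $\{J_v\neq0\}$ forces $f_{\bar\zeta}=0$.

\emph{Step 2: length and area.} Lift the homotopy from $u$ to $v$, and put $\sigma=F\circ\wt v$ and $\wt f=\wt u^{-1}\circ\wt v$. Then $\sigma=\Pi\circ\wt f$ on $\wt V$. By equivariance, $d(\sigma,\Pi)\le C$ on $\wt X$. Let $\gamma:[0,L]\to\wt X$ be a path such that $\wt f\circ\gamma$ is locally absolutely continuous on $\gamma^{-1}(\wt V)$. Then
\begin{equation}\label{eq:path}
d\big(\sigma\gamma(0),\sigma\gamma(L)\big)\le\int_{\gamma\cap\wt V}|\wt f^*dx| .
\end{equation}
Indeed, the continuous function $t\mapsto d(\sigma\gamma(0),\sigma\gamma(t))$ takes only finitely many values off $\gamma^{-1}(\wt V)$. It maps $\gamma^{-1}(\wt V)$ to a set whose measure is at most the right side.

On the double cover of $X$ formed by the horizontal unit vectors, the horizontal flow is defined for all time a.e.\ and preserves area. Inequality \eqref{eq:path} applies to almost every orbit segment $\gamma$ of length $L$, and gives $\int_\gamma a\ge L-2C$. Integrate over the initial vector and let $L\to\infty$. We obtain $\int_Xa\ge|X|$, and hence
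\begin{equation}\label{eq:ab}
\int_X(a^2+b^2)\ge|X|,\quad\text{with equality only if $a=1$ and $b=0$ a.e.}
\end{equation}
Now integrate \eqref{eq:point}, and use \eqref{eq:ab}, \eqref{eq:degree} and \eqref{eq:Eu}. The result is $E(v)\ge E(u)$.

\emph{Step 3: equality.} In this case $a=1$ and $b=0$ a.e. On $\{J_v\ne0\}$ we also have $f_{\bar\zeta}=0$, so $f_\zeta=\pm1$ and $J_f=1$ there. Elsewhere $J_f=0$. Since $\int J_f^+\ge|X|$ by \eqref{eq:degree}, the set $\{J_v\ne0\}$ has full measure. Thus $f$ is holomorphic on $V$, and $f^*\Phi=\Phi$. Being proper and of degree one, it is biholomorphic.
\end{proof}

\subsection{Two minimizers differ by a vertical slide}

\begin{proposition}\label{prop:slide}
Suppose that equality holds in Proposition \ref{prop:min}.
\begin{enumerate}
\item For each $p$, the fiber $v^{-1}(p)$ is a point if and only if $u^{-1}(p)$ is, and $\Phi$ has the same total order on the two fibers.
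\item If $g=1$, then $v$ is $u$ precomposed with a translation.
\item Let $g\ge2$ and $v\ne u$, and let $V^+$ be the union of the one-point fibers of $v$. Then $\Phi$ has no zeros in $V^+$, and $V^+$ carries a continuous vertical unit vector field. This field is invariant under every automorphism of $X$ that preserves $\Phi$ and $V$ and commutes with $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that $f$ maps the annulus $v^{-1}(D_r\setminus\{p\})$ conformally onto $u^{-1}(D_r\setminus\{p\})$ and preserves $\Phi$. The fiber is a point exactly when this annulus has infinite modulus. The total order on the fiber is determined by the index of the vertical line field along a curve closely surrounding it, which $f$ preserves.

If $g=1$, then $f=\pm\zeta+\mathrm{const}$ on the connected dense set $V$. So $f$ extends to an automorphism with $v=u\circ f$. It is homotopic to the identity, which gives (2).

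Let $g\ge2$. We first show that $\Pi\circ\wt f=\Pi$. Since $|\wt f^*dx|=|dx|$, inequality \eqref{eq:path} shows that $\sigma=\tau\circ\Pi$ for a $1$-Lipschitz map $\tau:\TT\to\TT$. Exchanging $u$ and $v$ gives a $1$-Lipschitz inverse of $\tau$. So $\tau$ is an isometry, and it has bounded displacement. It therefore fixes every end of $\TT$, and acts on each line by a translation. Each line contains the center of a tripod spanned by three ends, and this center is fixed. Hence $\tau$ is the identity.

By Lemma \ref{lem:tree} applied to $v$, all but countably many vertical leaves contain no zero and lie in $\wt V$. Let $\Lambda$ be such a leaf. Then $\wt f$ maps the line $\Lambda$ into itself by a local isometry. It has bounded displacement, because $\wt u$ and $\wt v$ are proper and equivariant. So it is a translation of $\Lambda$. Given $z\in\Lambda$, choose a flat rectangle around the segment from $z$ to $\wt f(z)$. In its natural coordinate, $\wt f$ is a vertical translation on a whole neighborhood of $z$.

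The flat distance from $z$ to $\wt f(z)$ is thus a locally Lipschitz function on the connected set $\wt V$, with derivative zero a.e. It is a constant $c$, and $c>0$ because $v\neq u$. Being locally isometric, $\wt f$ extends continuously to $\wt V^+$. Geodesics in $\wt X$ depend continuously on their endpoints. So for every $z\in\wt V^+$ the geodesic $[z,\wt f(z)]$ is vertical, has length $c$, and varies continuously with $z$.

Suppose that $z_0\in\wt V^+$ is a zero of $\Phi$. At least three vertical prongs leave $z_0$, so there are two consecutive ones that $[z_0,\wt f(z_0)]$ does not use. Let $z\to z_0$ in the sector between them. An initial piece of $[z,\wt f(z)]$, of fixed length, stays in that sector. This contradicts continuity.

Hence $V^+$ contains no zeros, and the initial direction of $[z,\wt f(z)]$ descends to the required field. Since $g\ge2$, the map $\wt f$ is the only lift of $f$ with bounded displacement. It therefore commutes with the lifts of any automorphism as in (3), and the field is invariant.
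\end{proof}

In particular, if $g\ge2$ and $u$ is a homeomorphism, then $u$ is the only minimizer, since $\Phi$ must have a zero. For smooth metrics this is the theorem of \cite{ch}.

\section{Existence: limits of harmonic diffeomorphisms}\label{sec:exist}

In this section and the next, $g\ge1$ and $S=\{\theta>2\pi\}$.

\subsection{Smoothing the metric}

Write $G=e^{2\psi}G_0$, where $G_0$ has constant curvature. Let $H_n$ be the heat operator of $G_0$ at time $1/n$, and put $G_n=e^{2H_n\psi}G_0=\rho_n|dw|^2$. These smooth metrics have the following properties.
\begin{enumerate}
\item[(G1)] Their area measures $dA_n$ converge to $dA$ in total variation.
\item[(G2)] Their curvature measures are $\omega_n^+-\omega_n^-$, where $\omega_n^\pm:=H_n\omega^\pm\to\omega^\pm$ weakly. On compact subsets of $Y'$, $\omega_n^-\to\omega^-$ in total variation.
\item[(G3)] If $p_n\to p\in Y'$, then $\liminf\rho_n(p_n)\ge\rho(p)$.
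\end{enumerate}
For (G1), note that $H_n\psi\to\psi$ in $L^1$, and that $e^{2H_n\psi}\le H_ne^{2\psi}$ is uniformly integrable. Property (G2) holds because $H_n$ commutes with the Laplacian and $\omega^-$ is absolutely continuous on $Y'$. Property (G3) follows from the lower semicontinuity of $\psi$ on $Y'$.

The theorem of Jost and Schoen \cite{js} states that every diffeomorphism of closed Riemannian surfaces is homotopic to a harmonic diffeomorphism. So there are harmonic diffeomorphisms $u_n:X\to(Y,G_n)$ homotopic to $f_0$.

\begin{proposition}\label{prop:exist}
A subsequence of any such sequence $u_n$ converges uniformly to a map $u$ in Form \ref{form}. If its Hopf differential $\Phi=\phi\,dz^2$ is not zero, then $W\in W^{1,1}(X)$, and there are finite measures $\mu^\pm\ge0$ on $X$ such that
\begin{gather}
\Delta W=\mu^--\mu^+-\pi\sum_z(\ord_z\Phi)\,\delta_z,\qquad u_*\mu^\pm=\omega^\pm,\label{eq:W}\\
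\mu^-\le2\kappa|\phi|\sinh2W\in L^1\quad\text{on }X'.\label{eq:mu}
\end{gather}
\end{proposition}

We will use the following weak form of the minimum principle that underlies \cite{sy} and \cite{sa}.

\begin{lemma}\label{lem:max}
Let $W\ge0$ be locally integrable on a connected open subset of $X$, and suppose that $\Delta W\le2\kappa|\phi|\sinh2W\in L^1_{loc}$ there. Then either $W=0$ a.e., or $W$ is locally essentially bounded below by positive constants.
\end{lemma}

\begin{proof}
By Kato's inequality, $t=\min(W,1)$ satisfies
\[
\Delta t\le2\kappa|\phi|\sinh(2W)\,\mathbf 1_{\{W<1\}}\le Ct
\]
locally. The weak Harnack inequality for $\Delta-C$, applied to mollifications of $t$, bounds the essential infimum of $t$ on a small disc from below by a positive multiple of its mean. The claim follows by connectedness.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

We pass to subsequences freely.

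\emph{Step 1: uniform convergence.} By \S\ref{sec:unique}, $u_n$ minimizes the $G_n$-energy. Comparison with a fixed diffeomorphism and (G1) bound these energies. By the Courant--Lebesgue lemma, each point of $X$ is the center of a circle with radius in $(\delta,\sqrt\delta)$ whose image has $G_n$-length at most $C|\log\delta|^{-1/2}$.

The metrics $G_n$ are uniformly bounded below outside any neighborhood of the finite set $S$. So the $G_0$-diameter of this image tends to zero with $\delta$, uniformly in $n$. Since $u_n$ is a homeomorphism and $g\ge1$, the disc inside the circle is mapped to the small disc bounded by the image. Hence the $u_n$ are equicontinuous, and $u_n\to u$ uniformly.

For concentric discs $D_r$ about $p\in Y$ and large $n$, we have
\[
u^{-1}(D_{r/2})\subset u_n^{-1}(\overline D_r)\subset u^{-1}(D_{2r}).
\]
So each fiber of $u$ is a nested intersection of closed discs. It follows that the fibers are connected, and that $X'=u^{-1}(Y')$ is connected.

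\emph{Step 2: the Bochner formula in the limit.} Put
\[
h_n=\rho_n(u_n)|\partial_zu_n|^2,\qquad\ell_n=\rho_n(u_n)|\partial_{\bar z}u_n|^2,\qquad\mu_n^\pm=u_n^*\omega_n^\pm .
\]
Then $h_n>\ell_n$ and $h_n\ell_n=|\phi_n|^2$, where $\phi_n\,dz^2$ is the holomorphic Hopf differential of $u_n$. The Bochner formula \cite{sy} reads
\[
-\tfrac12\Delta\log h_n=\mu_n^+-\mu_n^- .
\]
Let $\mu_n^\pm\to\mu^\pm$ weakly. Uniform convergence and (G2) give $u_*\mu^\pm=\omega^\pm$. In particular, every atom of $\mu^+$ has mass less than $2\pi$.

Write $h_n|dz|^2=e^{2c_n+2\eta_n}g_0$, where $g_0$ is a fixed metric of constant curvature, $c_n$ is a constant, and $\eta_n$ is the Green potential of $\mu_n^+-\mu_n^-$. The $\eta_n$ converge in $L^1$. Each point of $X$ lies in a disc whose $\mu_n^+$-mass is at most a constant less than $2\pi$ for large $n$. So \eqref{eq:jensen} bounds $e^{2\eta_n}$ in $L^s$ for some $s>1$, and $e^{2\eta_n}$ converges in $L^1$ to a function that is positive a.e. Since $\int h_n$ lies between $\Area(G_n)$ and the energy of $u_n$, the $c_n$ are bounded.

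Thus $h_n\to h\in L^s$ and $\log h_n\to\log h$, both in $L^1$ and a.e. As $|\phi_n|\le h_n$, the Hopf differentials converge to a holomorphic differential $\Phi=\phi\,dz^2$. As $\ell_n\le h_n$, we also have $\ell_n\to\ell:=|\phi|^2/h$ in $L^1$. Put $J=h-\ell\geq0$. Then
\begin{equation}\label{eq:limit}
-\tfrac12\Delta\log h=\mu^+-\mu^-,\qquad\int_XJ=\Area(G),\qquad\mu^-\le\kappa J\ \text{ on }X'.
\end{equation}
For the last inequality, (G1) and (G2) show that $\omega_n^-\le\kappa\,dA_n$ on compact subsets of $Y'$, up to an error whose mass tends to zero. Pull this back by $u_n$.

If $\Phi\not\equiv0$, define $W=\frac12\log(h/|\phi|)\ge0$, so that $J=2|\phi|\sinh2W$. Then \eqref{eq:W} and \eqref{eq:mu} follow from \eqref{eq:limit}. Also $W\in W^{1,1}$, because $\Delta W$ is a measure.

\emph{Step 3: identification of $u^*G$.} The tensors $u_n^*G_n$ converge in $L^1$ to
\[
Q=(h+\ell)|dz|^2+2\operatorname{Re}\Phi .
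\]
The eigenvalues of $Q$ are $(\sqrt h\pm\sqrt\ell)^2$, and $Q=G_W$ if $\Phi\not\equiv0$. By (G3), the $u_n$ are locally bounded in $W^{1,2}$ on $X'$, so they converge weakly there. If $0\le\rho'<\rho$ is continuous on a compact subset of a chart in $Y'$, then $\rho'\le\rho_n$ there for large $n$. Weak lower semicontinuity gives $\rho'(u)|du(e)|^2\le Q(e,e)$ a.e., for each constant vector $e$. Letting $\rho'$ increase to $\rho$, we get $u^*G\le Q$ a.e.\ on $X'$.

In particular, $E(u)<\infty$ and $\rho(u)J_u^+\le J$. On the other hand, \eqref{eq:degree} and \eqref{eq:limit} give $\int_{X'}\rho(u)J_u^+\ge\int_XJ$. Hence $\rho(u)J_u^+=J$ a.e.\ on $X'$, and $\int_{X'}J>0$.

If $\Phi\not\equiv0$, Lemma \ref{lem:max} now shows that $\ell/h=e^{-4W}$ is locally bounded away from $1$ on $X'$. If $\Phi\equiv0$, then $\ell=0$. In both cases $Q$ is positive definite a.e.\ on $X'$. Since $u^*G\le Q$ and the determinants agree, we conclude that $u^*G=Q$ and $J_u>0$ a.e.\ on $X'$.

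So $u$ is nonconstant and locally quasiregular on $X'$, hence open and discrete there. Its fibers are connected, so it is a homeomorphism onto $Y'$. Finally, $\Delta\log h\le2\kappa J\in L^s$ on $X'$, so $\log h$ is locally bounded below there. The smaller eigenvalue $h(1-\sqrt{\ell/h})^2$ of $Q$ is then locally bounded away from zero. All three conditions of Form \ref{form} hold. \qed

\section{The fibers over cone points}\label{sec:fibers}

\begin{proposition}\label{prop:fiber}
Let $u$ be the map of Proposition \ref{prop:exist}, and suppose that $\Phi\not\equiv0$. Then $T=u^{-1}(p)$ is a point if and only if $\theta(p)\le\pi(m_p+2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:W},
\begin{equation}\label{eq:mass}
(\Delta W)(T)=-\omega(\{p\})-\pi m_p=\theta(p)-\pi(m_p+2).
\end{equation}
At any point $z$ we have, as $r\to0$,
\begin{equation}\label{eq:atom}
M_rW(z)=\Big(\frac{(\Delta W)(\{z\})}{2\pi}+o(1)\Big)\log r .
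\end{equation}
Since $W\ge0$, the measure $\Delta W$ has no positive atoms. So if $T$ is a point, then \eqref{eq:mass} is at most zero.

Suppose now that $T$ is not a point. Then $p\in S$, and $T$ is a vertical tree by Lemma \ref{lem:tree}. We must show that \eqref{eq:mass} is positive.

\emph{The trace of $W$ on $T$ is zero.} Take a closed flat rectangle $[-\epsilon,\epsilon]\times I$ that meets $X\setminus X'$ exactly in a segment $\{0\}\times I$ of $T$. The function $W$ is absolutely continuous on almost every horizontal line. If its trace on the segment were not zero a.e., there would be $\delta\in(0,\epsilon)$ and a set $A\subset I$ of positive measure with $W\ge\delta$ on $(0,\delta)\times A$.

Choose smooth functions $\chi_j$ on $Y$, equal to $1$ near $p$, whose supports shrink to $p$ and whose Dirichlet integrals tend to zero. For large $j$, the function $\chi_j\circ u$ is $1$ near $\{0\}\times I$ and $0$ on $\{\delta\}\times I$. The dilatation of $u$ is $\coth W$, so
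\[
\frac{|A|}{\delta}\le\int_{(0,\delta)\times A}|\nabla(\chi_j\circ u)|^2\le\coth\delta\int_Y|\nabla\chi_j|^2\longrightarrow0 .
\]
This is a contradiction.

\emph{The measure $\Delta W$ has no atoms on $T$.} Near $z_0\in T$ choose a centered coordinate in which $\Phi=z^mdz^2$. Then $T$ contains a radius of each small disc $D_r$. Up to a smooth term, $\nabla W$ is the convolution of a finite measure with a kernel of size $1/|z|$, so $\int_{D_r}|\nabla W|\le Cr$. The Poincar\'e inequality for $W^{1,1}$ functions with zero trace on a radius gives
\[
M_rW(z_0)\le\frac Cr\int_{D_r}|\nabla W|\le C'.
\]
By \eqref{eq:atom}, there is no atom at $z_0$.

\emph{Conclusion.} Since $\theta(p)>2\pi$, we have $\mu^+(T)=\omega^+(\{p\})=0$. By \eqref{eq:W} and the absence of atoms, the restriction of $\Delta W$ to $T$ is a nonnegative measure. Suppose that it vanishes. Then, by \eqref{eq:mu}, Lemma \ref{lem:max} applies on the connected open set $X'\cup T$. So $W$ is bounded below by a positive constant near $T$, which contradicts the vanishing of its trace. Hence \eqref{eq:mass} is positive.
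\end{proof}

\section{Marked points and the proof of Theorem \ref{main}}\label{sec:rel}

\subsection{Free classes and small spheres}

Let $g\ge1$ and $\qq=\varnothing$. Proposition \ref{prop:exist} gives a map in Form \ref{form}. By Lemma \ref{lem:conf} and Proposition \ref{prop:min}, it is a minimizer, and every minimizer is in Form \ref{form} with the same Hopf differential. Where $G$ is smooth, a minimizer is continuous and weakly harmonic, hence smooth, and it is an immersion by (3) of Form \ref{form}. This proves (1) and (2) of Theorem \ref{main}. Part (3) follows from Lemma \ref{lem:tree} and Propositions \ref{prop:fiber} and \ref{prop:slide}(1). For $g=1$, part (4) is Lemma \ref{lem:conf} or Proposition \ref{prop:slide}(2). For $g\ge2$ it is proved in \S\ref{sub:count}.

If $g=0$ and $|\qq|\le3$, then $f_0$ is isotopic rel.\ $\qq'$ to a conformal map, and Lemma \ref{lem:conf} gives the whole theorem.

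\subsection{Branched covers}

In the remaining cases there is a finite regular cover $\wh Y\to Y$ branched exactly over $\qq$, with all branch points of order two. If $|\qq|$ is even, take a double cover. If $|\qq|\ge3$ is odd, send the loops about $\qq$ to nonzero elements of $(\Z/2)^2$ with sum zero. If $|\qq|=1$, send the two generators of one handle to $i$ and $j$ in the quaternion group, and the other generators to $1$; the loop about $\qq$ then goes to $-1$.

Let $\Gamma$ be the deck group. Pull the cover back by $f_0$ to obtain $\wh X\to X$ and an equivariant homeomorphism $\wh f_0:\wh X\to\wh Y$. If $g=0$ and $|\qq|=4$, then $\wh X$ and $\wh Y$ are tori. We put their origins at corresponding branch points, so that $\Gamma=\{\pm1\}$. In all other cases they have genus at least two.

The lifted metric satisfies Assumption \ref{ass}. Its cone angle above $p$ is $2\theta(p)$ for $p\in\qq$, and $\theta(p)$ otherwise. So its angles exceed $2\pi$ exactly above $S_\qq$.

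A homotopy satisfying \eqref{eq:rel} lifts to an equivariant homotopy that starts at $\wh f_0$ and is constant on the branch points. If a sequence of maps obtained in this way converges uniformly, their lifts are equicontinuous, because the components of the preimage of a small disc are small. Hence every $v\in[f_0;\qq]$ has an equivariant lift $\wh v$ that is homotopic to $\wh f_0$ and agrees with it on the branch points. Moreover
\begin{equation}\label{eq:lift}
E(\wh v)=|\Gamma|\,E(v).
\end{equation}

\begin{lemma}\label{lem:equiv}
Some minimizer in the free class of $\wh f_0$ is the lift of a map in $[f_0;\qq]$.
\end{lemma}

\begin{proof}
Carry out \S\ref{sec:exist} on the cover. The smoothed metrics are $\Gamma$-invariant. In genus at least two, the harmonic diffeomorphisms $\wh u_n$ are unique by \S\ref{sec:unique}, hence equivariant. On the torus they are unique, and hence equivariant, once we require $\wh u_n(0)=0$. So they descend to homeomorphisms $u_n:X\to Y$. By Proposition \ref{prop:exist}, it suffices to show that $f_0^{-1}\circ u_n$ is isotopic to the identity rel.\ $\qq'$.

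We use Teichm\"uller's existence and uniqueness theorems; see \cite{fm}. Isotope $f_0^{-1}\circ u_n$ rel.\ $\qq'$ to a Teichm\"uller map of $X\setminus\qq'$, allowing conformal maps. Lift the isotopy, starting from $\wh f_0^{-1}\circ\wh u_n$. Quadratic differentials with simple poles on $\qq'$ lift to holomorphic ones. So the lifted isotopy ends at a Teichm\"uller map of the closed surface $\wh X$ that is homotopic to the identity. It fixes $0$ in the torus case. By uniqueness it is the identity.
\end{proof}

By Lemma \ref{lem:equiv} and \eqref{eq:lift}, the class $[f_0;\qq]$ contains a minimizer, and every minimizer in it lifts to a free minimizer. The Hopf differential $\wh\Phi$ of the lifts is $\Gamma$-invariant. It descends to a differential $\Phi$ with at most simple poles on $\qq'$. Parts (1) and (2) of Theorem \ref{main} now follow from the free case, since isolated points are removable for quasiconformal maps.

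For (3), let $\wh p$ lie above $p$. If $p\notin\qq$, the fiber over $\wh p$ projects bijectively to the fiber over $p$, and neither the angle nor the total order changes. If $p\in\qq$, the fiber over $p$ is the quotient of the fiber over $\wh p$ by an involution with one fixed point. In this case the angle at $\wh p$ is $2\theta(p)$, and $m_{\wh p}+2=2(m_p+2)$. In both cases the criterion on the cover is the stated one.

\subsection{Uniqueness}\label{sub:count}

Let $u$ and $v$ be minimizers, with lifts $\wh u$ and $\wh v$. If $g\geq2$ and $\qq=\varnothing$, we use the trivial cover.

Suppose first that $\wh X$ is a torus. The lifts $\wt u,\wt v:\C\to\C$ that fix $0$ are odd. By the free case, $\wt v(z)=\wt u(z+a)$ for some $a\in\C$. Oddness gives $\wt u(z+a)=\wt u(z-a)$. Since $\wt u$ is proper, $a=0$.

Now let $\wh X$ have genus at least two, and suppose that $u\ne v$. Then $\Phi\not\equiv0$ by Lemma \ref{lem:conf}. By Proposition \ref{prop:slide}(3), the union of the one-point fibers of $\wh v$ contains no zero of $\wh\Phi$ and carries a $\Gamma$-invariant vertical unit vector field. It contains no branch point, because the involution fixing such a point has derivative $-1$ there.

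Let $P\subset Y$ be the finite set of points whose fibers under $v$ are not points. We have shown that $\qq\subset P$, and that off $v^{-1}(P)$ the differential $\Phi$ has no zeros or poles and has an orientable vertical foliation. So $\Phi$ has a square root off $v^{-1}(P)$, and $m_p$ is even for each $p\in P$. Each fiber contains at most one pole, so $m_p\ge-1$, and therefore $m_p\ge0$. By part (3), each $p\in P$ satisfies $\theta(p)>\pi(m_p+2)$. Hence
\[
\theta(p)>2\pi\qquad\text{and}\qquad 0\le\frac{m_p}2\le\Big\lceil\frac{\theta(p)}{2\pi}\Big\rceil-2 .
\]
Since $\sum_{p\in P}m_p=4g-4$, we get $g\ge1$ and the inequality in \eqref{eq:flex}. The case $g=1$, $\qq=\varnothing$ was settled above, so all of \eqref{eq:flex} holds. This completes the proof of Theorem \ref{main}. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{Injectivity}

The thresholds defining $S_\qq$ cannot be raised. On a torus without marked points, a nonzero $\Phi$ has no zeros. By Theorem \ref{main}(3), every point of angle larger than $2\pi$ is then the image of an arc. On a sphere with four marked points, a nonzero $\Phi$ has four simple poles and no zeros. Every marked point of angle larger than $\pi$ is then the image of an arc. In both cases $\Phi$ is nonzero unless the class contains a conformal map.

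\subsection{Uniqueness}

\begin{proposition}\label{prop:nonunique}
Fix a genus $g$ and finitely many positive angles $\theta_j\ne2\pi$, some of them marked, such that \eqref{eq:flex} holds. Then there are $X$, $f_0$ and a surface $Y$ for which $[f_0;\qq]$ contains a continuum of minimizers. The metric on $Y$ has exactly these cone angles, is flat near the cone points, and is smooth elsewhere.
\end{proposition}

Note that $\Aut_0(X,\qq')$ is trivial under \eqref{eq:flex}.

\begin{proof}
For each $\theta_j>2\pi$ choose an integer $n_j$ with $0\le n_j\le\lceil\theta_j/2\pi\rceil-2$, in such a way that $\sum n_j=2g-2$. By \eqref{eq:flex} this is possible, and there is at least one such $j$. Then $\theta_j=2\pi(n_j+1)(1+b_j)$ with $b_j>0$.

Every partition of $2g-2$ occurs as the list of orders of a holomorphic $1$-form on some Riemann surface of genus $g$; see \cite{ms}. So we can choose $X$ and a form $d\zeta$ with orders $n_j$ at distinct points $z_j$. Choose a further point $z_j$ for each $\theta_j<2\pi$. After scaling $d\zeta$, the stars $T_j$ of Lemma \ref{lem:model}(a) about the points of the first kind, and the points of the second kind, have disjoint neighborhoods.

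Let $W$ be smooth and positive off these stars and points. Near them, let it agree with the functions of Lemma \ref{lem:model}, with $b=b_j$ or $a=1-\theta_j/2\pi$. Let $Y$ be $X$ with each star collapsed to a point, equipped with the metric $G_W$. Let $u$ be the quotient map and $p_j=u(z_j)$. By Lemma \ref{lem:model}, the metric is as required. The map $u$ has finite energy and is in Form \ref{form} with $S=\{p_j\}$ and $\Phi=\frac14d\zeta^2$. By Proposition \ref{prop:min}, it minimizes energy in its free class.

For $0\le c\le\frac12$, let $\varphi_c$ be the vertical flow $\zeta\mapsto\zeta+ic$. It is undefined only at points that reach some zero $z_j$ within time $c$. Put $u_c=p_j$ at these points, and $u_c=u\circ\varphi_c$ elsewhere. Points near the exceptional ones flow to points near $T_j$, so $u_c(z)$ is jointly continuous in $(c,z)$.

The fiber of $u_c$ over a collapsed point $p_j$ is the star $\{\zeta\in i[-1-c,1-c]\}$, which contains $z_j$. So the maps $u_c$ are distinct. The flow is an isometry from the complement of these stars onto the complement of the $T_j$. Hence $E(u_c)=E(u)$, and every $u_c$ is a free minimizer.

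It remains to place the $u_c$ in one relative class. The preimage under $u_c$ of a small closed disc about $p_j$ is a closed disc with $z_j$ in its interior. Redefining $u_c$ on these discs, we approximate it uniformly by homeomorphisms that take each $z_j$ to $p_j$. Sufficiently close homeomorphisms that agree on $\qq'$ are isotopic rel.\ $\qq'$. So the isotopy class of the approximations is locally constant in $c$, hence constant. Take $f_0$ in this class.
\end{proof}

\subsection{The curvature bound}

\begin{proposition}
There are a $C^1$ metric on the torus, with no cone points and with curvature in $L^s$ for every $s<\infty$, and a homeomorphism from a flat torus onto it, with the following property. Its homotopy class contains a continuum of minimizers that are distinct modulo translations, and no minimizer is injective.
\end{proposition}

\begin{proof}
Let $H$ be a function of period $\frac12$ that equals $|r|\log^2|r|$ near $r=0$ and is smooth and positive off $\frac12\Z$. On $(\R/\Z)^2$, with coordinates $(t,r)$, put
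\[
G=(1+H(r)^2)\,dt^2+dr^2 .
\]
This metric is $C^1$. Its curvature is $O(\log^4|r|)$ near $r=0$, and similarly near $r=\frac12$. The number $L_0=\int_0^1dr/H$ is finite. Take $L>L_0$, $X=\C/(\Z+iL\Z)$ and $f_0(x+iy)=(x,y/L)$.

For $v=(t,r)$ homotopic to $f_0$, completing squares and using the degree formula gives
\[
E(v)=\frac12\int_X\Big(|\nabla t|^2+\big(r_y-H(r)t_x\big)^2+\big(r_x+H(r)t_y\big)^2\Big)+\int_0^1H\ \ge\ \frac L2+\int_0^1H .
\]
Equality holds exactly when $t=x+\mathrm{const}$ and $r=r(y)$ solves $r'=H(r)$, with $r(y+L)=r(y)+1$. Such a solution is in motion for time $L_0$ in each period. It rests at $r=0$ and $r=\frac12$ for the remaining time $L-L_0$, and this time can be divided between the two values arbitrarily. Every division gives a minimizer, and every minimizer collapses a cylinder onto a circle.
\end{proof}

\end{document}
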